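\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Sharp $L^p$ growth rates of Laplace eigenfunctions on every ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every ellipse and every $1\le p\le\infty$ we find all growth exponents of the $L^p$ norms of Dirichlet and Neumann eigenfunctions. They fill the interval that Cheng obtained for the disk, which answers a question in that work. For $p>8$ the largest norms are smaller than on the disk by exactly a factor $(\log\lambda)^{1/2}$. The bounds hold for all eigenfunctions, separated or not, because we also prove that an eigenvalue $\lambda$ of any ellipse has multiplicity $O_\varepsilon(\lambda^\varepsilon)$. The tools are uniform estimates for Mathieu functions, quantization conditions of arbitrary order, and the determinant method of Bombieri and Pila.
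\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $\xi_0>0$ and let
\[
\Omega=\Big\{(x_1,x_2)\in\R^2:\frac{x_1^2}{\cosh^2\xi_0}+\frac{x_2^2}{\sinh^2\xi_0}<1\Big\}.
\]
Every ellipse other than a disk is similar to one of these. We study $-\Delta$ on $\Omega$ under the Dirichlet or the Neumann condition, and write $N_\lambda$ for the multiplicity of an eigenvalue $\lambda$. Put
\[
a_p=
\begin{cases}
\frac16-\frac1{3p},&1\le p<2,\\[3pt]
0,&2\le p\le4,\\[3pt]
\frac1{12}-\frac1{3p},&4<p\le\infty,
\end{cases}
\qquad
b_p=
\begin{cases}
0,&1\le p<2,\\[3pt]
\frac16-\frac1{3p},&2\le p\le8,\\[3pt]
\frac14-\frac1p,&8<p\le\infty.
\end{cases}
\]
Cheng \cite{Cheng} proved the sharp bounds $c_p\lambda^{a_p}\le\norm{u_\lambda}_{L^p}\le C_p\lambda^{b_p}$ for normalized eigenfunctions of the disk, and raised the corresponding problem for ellipses. Our main result is the following.

\begin{theorem}\label{thm:uniform}
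Let $1\le p\le\infty$ and $\varepsilon>0$. Every $L^2$-normalized Dirichlet or Neumann eigenfunction $u_\lambda$ of $\Omega$ with eigenvalue $\lambda\ge2$ satisfies
\[
\norm{u_\lambda}_{L^p(\Omega)}\le
\begin{cases}
C_p\lambda^{b_p},&1\le p\le8,\\[3pt]
C_p\lambda^{b_p}(\log\lambda)^{-1/2},&8<p\le\infty,
\end{cases}
\]
and
\[
\norm{u_\lambda}_{L^p(\Omega)}\ge
\begin{cases}
c_p\lambda^{a_p},&1\le p\le4,\\[3pt]
c_pN_\lambda^{-1/2}\lambda^{a_p}\ge c_{p,\varepsilon}\lambda^{a_p-\varepsilon},&4<p\le\infty.
\end{cases}
\]
For all but countably many $\xi_0$ one may take $\varepsilon=0$. For every $\xi_0$, the exponents $a_p$, $b_p$ and the power of the logarithm are sharp.
\end{theorem}

\begin{remark*}
Smith and Sogge \cite{SmithSogge} proved $\norm{u_\lambda}_{L^p}\le C_p\lambda^{b_p}$, $2\le p\le\infty$, on every smooth compact surface with boundary and for both boundary conditions. The upper bounds for $p\le8$ and the lower bounds for $p\le4$ are consequences of this. What is new is the lower bound for $p>4$, the logarithmic gain for $p>8$, and the sharpness for all $p$. The logarithmic gain is false on the disk, so the constants must depend on $\xi_0$. We do not know whether $\varepsilon$ can be removed on the countably many exceptional ellipses.
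\end{remark*}

\subsection{Separated eigenfunctions and multiplicities}

Write $h=\lambda^{-1/2}$ and $\alpha_+=\sinh^2\xi_0$. The coordinates $x_1+ix_2=\cosh(\xi+i\eta)$ identify a quarter of $\Omega$ with the rectangle $[0,\xi_0]\times[0,\pi/2]$. A \emph{separated eigenfunction} has the form $f(\xi)g(\eta)$ there, where $f$ and $g$ are real solutions of the Mathieu equations
\begin{equation}\label{eq:mathieu}
h^2f''+(\sinh^2\xi-\alpha)f=0,\qquad h^2g''+(\sin^2\eta+\alpha)g=0.
\end{equation}
The condition on $\partial\Omega$ is $f(\xi_0)=0$ or $f'(\xi_0)=0$. There are four symmetry classes. The function is odd or even in $x_1$ according as $g(\pi/2)=0$ or $g'(\pi/2)=0$, and odd or even in $x_2$ according as $f(0)=g(0)=0$ or $f'(0)=g'(0)=0$.

The separation constant $\alpha$ lies in $(-1,\alpha_+)$ and labels a confocal caustic. The caustic degenerates at $\alpha=0$ (rays through the foci), at $\alpha=\alpha_+$ (the boundary) and at $\alpha=-1$ (the minor axis). We measure the distances to these values by
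\begin{equation}\label{eq:parameters}
r=|\alpha|+h,\qquad s=\alpha_+-\alpha+h^{2/3},\qquad t=1+\alpha+h,
\end{equation}
and we set
\[
\mu=\frac{r\,s^{3/2}\,t}{h},\qquad \ell=\log\Big(2+\frac1r\Big).
\]
At most one of $r,s,t$ is small. A single formula describes all separated eigenfunctions.

\begin{theorem}\label{thm:profile}
Let $1\le p\le\infty$. Every $L^2$-normalized separated eigenfunction $u$ with $\lambda\ge2$ satisfies
\[
\norm{u}_{L^p(\Omega)}\asymp (s\sqrt t)^{\frac1p-\frac12}\,\ell^{-1/2}\,F_p(r)\,\Psi_p(\mu),
\]
where
\[
F_p(r)=
\begin{cases}
1,&p<2,\\
\ell^{1/2},&p=2,\\
r^{\frac1{2p}-\frac14},&2<p<6,\\
(\ell/r)^{1/6},&p=6,\\
r^{\frac2p-\frac12},&p>6,
\end{cases}
\qquad
\Psi_p(\mu)=
\begin{cases}
1,&p<4,\\[2pt]
(\log(2+\mu))^{1/4},&p=4,\\[2pt]
\mu^{\frac16-\frac2{3p}},&p>4.
\end{cases}
\]
\end{theorem}

A general eigenfunction is a combination of up to $N_\lambda$ separated ones, and spreading its mass over many caustics could lower its norm. On the disk $N_\lambda\le2$, thanks to Siegel's transcendence theorem for Bessel functions. The next theorem takes the place of that fact.

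\begin{theorem}\label{thm:mult}
For every $\xi_0>0$, every $\varepsilon>0$ and both boundary conditions,
\[
N_\lambda\le C_\varepsilon\lambda^\varepsilon\qquad(\lambda\ge2).
\]
More precisely, for every $A\ge1$ there are at most $C_\varepsilon A^\varepsilon$ linearly independent separated eigenfunctions with eigenvalue $\lambda$ and $|\alpha|\le Ah$.
\end{theorem}

Following Sarnak \cite{Sarnak} and Cheng \cite{Cheng}, we denote by $E^{B,p}(\Omega)$ the set of limit points of $\log\norm{u_\lambda}_{L^p}/\log\lambda$ as $\lambda\to\infty$, where $u_\lambda$ runs through the normalized eigenfunctions with boundary condition $B\in\{D,N\}$.

\begin{corollary}\label{cor:exponents}
For every $\xi_0>0$ and $1\le p\le\infty$, one has $E^{D,p}(\Omega)=E^{N,p}(\Omega)=[a_p,b_p]$.
\end{corollary}

\begin{proof}
The bounds of Theorem \ref{thm:uniform} give one inclusion. For $0\le\theta\le2/3$, Lemma \ref{lem:existence} below provides separated eigenfunctions with $h\to0$, $s\asymp h^\theta$ and $r\asymp t\asymp1$. By Theorem \ref{thm:profile} their exponent is continuous in $\theta$, and it runs from $\max\{0,\frac1{12}-\frac1{3p}\}$ to $\frac16-\frac1{3p}$. This covers $[a_p,b_p]$ when $p\le8$. When $p>8$, take instead $r\asymp h^\theta$ and $s\asymp t\asymp1$ with $0\le\theta\le1$. The exponent then runs from $a_p$ to $b_p$.
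\end{proof}

\subsection{Related work}

The closest earlier work is \cite{Cheng}, which completed the study of the disk begun by Lavoie and Poliquin \cite{LP}. Our treatment of the range $p\le4$ in Section \ref{sec:uniform} is the one used there.

The semiclassical description of the elliptic billiard goes back to Keller and Rubinow \cite{KR}. Quantization rules that are uniform across the separatrix appear in the physics literature \cite{Sieber,WWD}. Nguyen and Grebenkov \cite{NG} proved localization estimates for eigenfunctions of ellipses, and Hezari and Zelditch \cite{HZ} determined defect measures of their Cauchy data.

For closed quantum integrable manifolds, Toth and Zelditch \cite{TZ} produced sequences of joint eigenfunctions with growing norms, and Galkowski and Toth \cite{GT} proved pointwise upper bounds for joint eigenfunctions. Logarithmic factors caused by a hyperbolic orbit were found by Colin de Verdi\`ere and Parisse \cite{CP} and by Toth \cite{Toth}. The foci of an ellipse resemble the umbilics of a triaxial ellipsoid, which are among the examples in the work of Canzani and Galkowski \cite{CG} on logarithmic improvements of sup norm bounds.

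Hezari and Zelditch \cite{HZ} describe the multiplicity problem for ellipses as largely open. Hillairet and Judge \cite[Theorem 1.1]{HJ} proved that, outside a countable set of eccentricities, all Dirichlet and all Neumann eigenvalues are simple. They also showed that some non-circular ellipses do have multiple eigenvalues. For an arbitrary ellipse, the best earlier bound known to us is $N_\lambda=O(\lambda^{1/3})$, which follows from Kuznetsov's remainder estimate in Weyl's law \cite{Kuz}. That work, like \cite{CdV} for the disk, turns eigenvalues into lattice points by means of quantization conditions, and so do we.

Bombieri and Pila \cite{BP} proved that the dilate by $H$ of a fixed compact transcendental analytic arc contains $O_\varepsilon(H^\varepsilon)$ lattice points. We use their determinant argument. Their theorem does not apply directly, because our curve depends on $h$, only passes near the lattice points, and is singular at $\alpha=0$ and $\alpha=\alpha_+$. Our estimates for ordinary differential equations rest on the Liouville--Green method \cite{Olver} and on Zwaan's device of passing around a turning point in the complex plane, which Dunham \cite{Dunham} carried to all orders.

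\subsection*{Notation and conventions}

Constants may depend on $\xi_0$, on $p$, and on fixed auxiliary parameters such as $\varepsilon$, but never on $h$ or $\alpha$. We write $F\lesssim G$ for $F\le CG$, and $F\asymp G$ for $F\lesssim G\lesssim F$. For a real number $E$ we put $E_\pm=\max\{\pm E,0\}$. The boundary condition is fixed throughout. We always assume that $h$ is small, since finitely many eigenspaces affect only the constants.

\section{Properties of Mathieu functions}

\subsection{Basic identities and estimates}

Fix $h$ and a symmetry class. Let $\A$ be the set of $\alpha$ for which both boundary value problems \eqref{eq:mathieu} have nonzero solutions $f_\alpha$, $g_\alpha$.

\begin{lemma}\label{lem:basis}
The set $\A$ is a finite subset of $(-1,\alpha_+)$. The $f_\alpha$ are mutually orthogonal in $L^2(0,\xi_0)$, and the $g_\alpha$ in $L^2(0,\pi/2)$. The products $f_\alpha g_\alpha$ form an orthogonal basis of the eigenfunctions with eigenvalue $h^{-2}$ in the given class.
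\end{lemma}

\begin{proof}
Multiplying \eqref{eq:mathieu} by $f$ and $g$ and integrating gives $-1<\alpha<\alpha_+$. Finiteness and the orthogonality of the factors follow from Sturm--Liouville theory. The coordinates are conformal, with area element
\[
J\,d\xi\,d\eta,\qquad J=\sinh^2\xi+\sin^2\eta\asymp\xi^2+\eta^2 .
\]
Hence the eigenvalue problem in a symmetry class is equivalent to $-h^2(\partial_\xi^2+\partial_\eta^2)u=Ju$ on the rectangle, with the corresponding condition on each side. Expand a solution in the eigenfunctions of the angular problem. Each coefficient solves the radial problem with the same $\alpha$, so only $\alpha\in\A$ can occur. The products are orthogonal for the weight $J$ because $J$ is a function of $\xi$ plus a function of $\eta$.
\end{proof}

Both problems \eqref{eq:mathieu} have the form
\begin{equation}\label{eq:ode}
h^2v''+Qv=0\ \text{ on }[0,L],\qquad Q=V-E,\qquad (vv')(0)=(vv')(L)=0,
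\end{equation}
with $(V,L,E)=(\sinh^2,\xi_0,\alpha)$ or $(\sin^2,\pi/2,-\alpha)$. Define $x_*\in[0,L)$ by $V(x_*)=E_+$, and put $\tau=x-x_*$. The difference $V(x)-V(x_*)$ equals $\sinh\tau\,\sinh(x+x_*)$ or $\sin\tau\,\sin(x+x_*)$. Therefore, on $[0,L]$,
\begin{equation}\label{eq:Q}
|Q|\asymp E_-+|\tau|\big(V'(x_*)+|\tau|\big),\qquad |Q^{(j)}|\le C_j|Q||\tau|^{-j}\quad(j\ge1).
\end{equation}
We introduce
\[
\rho=V'(x_*)^2+h,\qquad \delta=h^{2/3}\rho^{-1/6},\qquad \kappa=\frac{h^2}{\delta^2}=\delta\sqrt\rho,\qquad \omega=|Q|+\kappa .
\]
Then $\delta^2\le h\le\kappa$ and $V'(x_*)+\delta\asymp\sqrt\rho$, so that
\begin{equation}\label{eq:omega}
\omega\asymp E_-+(|\tau|+\delta)(|\tau|+\sqrt\rho).
\end{equation}
In particular $\omega$ changes by a bounded factor on intervals of length $\delta$. Moreover $Q=E_-+O(\kappa)$ for $|\tau|\le\delta$, and $|Q|\asymp\omega$ for $|\tau|\ge\delta$.

We shall use the Liouville transformation. If $q$ is smooth and does not vanish, and $\mathcal D=hq^{-1}\,d/dx$, then $W=q^{1/2}v$ satisfies
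\begin{equation}\label{eq:liouville}
\mathcal D^2W+\Big(1+\frac R{q^2}\Big)W=0,\qquad R=Q-q^2+h^2q^{1/2}(q^{-1/2})''.
\end{equation}

\subsection{Uniform two-sided estimates}

\begin{lemma}\label{lem:envelope}
Let $v\ne0$ be a real solution of \eqref{eq:ode} and let $I=\{x\in[0,L]:\tau\ge-\delta\}$. After multiplying $v$ by a constant, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|v|\lesssim\omega^{-1/4}$ on $I$, and $|v|\lesssim\kappa^{-1/4}e^{-c|\tau|/\delta}$ on $[0,L]\setminus I$.
\item $\norm{v}_{L^p(I')}\asymp\norm{\omega^{-1/4}}_{L^p(I')}$ for $1\le p\le\infty$ and every interval $I'\subset I$ of length at least $\delta/2$.
\item The number of zeros of $v$ in $(0,L)$ is $(\pi h)^{-1}\int_0^LQ_+^{1/2}\,dx+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\tau\ge\delta$ use \eqref{eq:liouville} with $q=Q^{1/2}$. By \eqref{eq:Q} we have $|R|\lesssim h^2\tau^{-2}$, and hence
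\[
\int_{\tau\ge\delta}\frac{|R|}{hq}\,dx\lesssim\frac h{\delta\sqrt\kappa}=1,\qquad \frac{h|q'|}{q^2}\lesssim1 .
\]
Write $W=\varrho\sin\theta$ and $\mathcal DW=\varrho\cos\theta$. Both $(\log\varrho)'$ and $\theta'-q/h$ are $O(|R|/(hq))$. So $\varrho$ changes by a bounded factor on this region, and the number of zeros there is $(\pi h)^{-1}\int q\,dx+O(1)$. The bound on $hq'/q^2$ gives $\varrho^2\asymp qv^2+h^2q^{-1}v'^2$.

On $|\tau|\le\delta$, the function $h^2v'^2+(E_-+\kappa)v^2$ has derivative $O(\kappa|vv'|)$. Its logarithmic derivative is thus $O(\sqrt\kappa/h)=O(1/\delta)$, and it changes by a bounded factor. Combining the two regions, we can normalize $v$ so that
\begin{equation}\label{eq:energy}
\omega^{1/2}v^2+h^2\omega^{-1/2}v'^2\asymp1\qquad\text{on }I.
\end{equation}
This gives the first bound in (i).

On $[0,x_*]$ the function $v^2$ is convex with $(v^2)'(0)=0$. So it is nondecreasing and has no zero in $(0,x_*]$. For $\tau\le-\delta$ we have $(v^2)''\ge c^2\delta^{-2}v^2$, whence
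\[
v(x_*-\delta)^2\ge v(x)^2\cosh\big(c(|\tau|-\delta)/\delta\big).
\]
This gives the second bound in (i). On $0\le\tau\le\delta$ we have $Q^{1/2}=E_-^{1/2}+O(h/\delta)$. Sturm comparison with constant potentials counts the zeros there with error $O(1)$, which completes (iii).

For (ii), cut $I'$ into intervals on which $\omega$ is comparable to a constant $\omega_0$ and whose length is comparable to $h\omega_0^{-1/2}\lesssim\delta$. After such an interval is rescaled to unit length, the equation has bounded coefficients. The $C^1$ norm of a solution is then comparable to each of its $L^p$ norms, and by \eqref{eq:energy} it is comparable to $\omega_0^{-1/4}$. Summing over the intervals proves (ii).
\end{proof}

\subsection{Zeros and the separation constant}

Define the actions
\[
X_0(\alpha)=\int_0^{\xi_0}(\sinh^2\xi-\alpha)_+^{1/2}\,d\xi,\qquad
Y_0(\alpha)=\int_0^{\pi/2}(\sin^2\eta+\alpha)_+^{1/2}\,d\eta .
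\]
On $[-1,\alpha_+]$ the first is strictly decreasing and the second is strictly increasing. By \eqref{eq:Q},
\begin{equation}\label{eq:actions}
X_0(\alpha)\asymp(\alpha_+-\alpha)^{3/2},\qquad Y_0(\alpha)\asymp1+\alpha .
\end{equation}

\begin{lemma}\label{lem:existence}
For every $\alpha_0\in[0,\alpha_+)$ and every small $h_0$ there is a separated eigenfunction with
\[
h\asymp h_0,\qquad r\asymp\alpha_0+h_0,\qquad s\asymp\alpha_+-\alpha_0+h_0^{2/3},\qquad t\asymp1,
\]
uniformly in $\alpha_0$ and $h_0$.
\end{lemma}

\begin{proof}
Let $m=\lfloor X_0(\alpha_0)/\pi h_0\rfloor$ and $n=\lfloor Y_0(\alpha_0)/\pi h_0\rfloor\ge1$. In a fixed symmetry class, consider the eigenvalue of $-\partial_\xi^2-\lambda\sinh^2\xi$ whose eigenfunction has $m$ interior zeros, and the eigenvalue of $-\partial_\eta^2-\lambda\sin^2\eta$ whose eigenfunction has $n$. Their sum is continuous in $\lambda$, is positive at $\lambda=0$, and tends to $-\infty$. Where it vanishes we obtain a separated eigenfunction whose factors have $m$ and $n$ zeros. (This is a case of Klein's oscillation theorem.) Its parameter $h$ is small because $n$ is large. By Lemma \ref{lem:envelope}(iii),
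\[
\frac{X_0(\alpha)}h=\frac{X_0(\alpha_0)}{h_0}+O(1),\qquad \frac{Y_0(\alpha)}h=\frac{Y_0(\alpha_0)}{h_0}+O(1).
\]
Adding these gives $h\asymp h_0$. Eliminating $h_0$ gives
\[
\big(X_0(\alpha)-X_0(\alpha_0)\big)Y_0(\alpha_0)+\big(Y_0(\alpha_0)-Y_0(\alpha)\big)X_0(\alpha_0)=O(h).
\]
The two terms have the same sign and $Y_0(\alpha_0)\asymp1$, so $X_0(\alpha)-X_0(\alpha_0)=O(h)$. With \eqref{eq:actions} this gives the claim for $s$. It also gives $\alpha-\alpha_0=o(1)$ uniformly, hence the claim for $t$, and the claim for $r$ when $\alpha_0\ge\alpha_+/4$. On $[-1,\alpha_+/2]$ the difference quotients of $-X_0$ are bounded below. So $\alpha=\alpha_0+O(h)$ when $\alpha_0\le\alpha_+/4$.
\end{proof}

\section{Norms of separated eigenfunctions}\label{sec:separated}

Write a separated eigenfunction as a multiple of $v(x)w(y)$, where $v$ is the factor with $E=|\alpha|$ and $w$ is the factor with $E=-|\alpha|$. Thus $(x,y)=(\xi,\eta)$ if $\alpha\ge0$, and $(x,y)=(\eta,\xi)$ if $\alpha<0$. Normalize both factors as in Lemma \ref{lem:envelope}. The symbols $L,x_*,\rho,\delta,\kappa$ will refer to $v$. Since $V'(x_*)^2=4|\alpha|(1+\alpha)$, we have $\rho\asymp rt$. The weight $\omega$ belonging to $w$ is comparable to $y^2+r$.

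\begin{proof}[Proof of Theorem \ref{thm:profile}]
It suffices to show that
\begin{equation}\label{eq:product}
\norm{vw}_{L^p(\Omega)}\asymp s^{\frac1p-\frac14}\,t^{\frac1{2p}-\frac14}\,F_p(r)\Psi_p(\mu)
\end{equation}
and to divide by the case $p=2$, which reads $\norm{vw}_{L^2(\Omega)}\asymp s^{1/4}\ell^{1/2}$.

For $p=\infty$, Lemma \ref{lem:envelope} gives $\norm{vw}_{L^\infty}\asymp(\kappa r)^{-1/4}\asymp h^{-1/6}r^{-1/3}t^{-1/12}$, and this is \eqref{eq:product}.

Let $p<\infty$ and put $\M_k(v)=\int x^k|v|^p\,dx$, and likewise for $w$. Since $J\asymp x^2+y^2$,
\begin{equation}\label{eq:moments}
\norm{vw}_{L^p(\Omega)}^p\asymp\M_0(v)\M_2(w)+\M_2(v)\M_0(w).
\end{equation}
Let $Z_\beta=\int_0^1(y^2+r)^{-\beta/4}\,dy$. This is comparable to $1$, $\ell$ or $r^{(2-\beta)/4}$ according as $\beta<2$, $\beta=2$ or $\beta>2$. Hence $Z_pZ_{p-4}\asymp F_p(r)^p$. By Lemma \ref{lem:envelope} and \eqref{eq:omega},
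\[
\M_0(w)\asymp Z_p,\qquad \M_2(w)\asymp Z_{p-4},\qquad
\M_0(v)\asymp\int_\delta^{2L_*}\big(\tau(\tau+\sqrt\rho)\big)^{-p/4}\,d\tau,
\]
where $L_*=L-x_*+\delta$. The exponential tail of $v$ contributes $O(\kappa^{-p/4}\delta)$, which is absorbed by the part $\delta\le\tau\le2\delta$ of the last integral. We distinguish three ranges.

\emph{The range $\alpha\ge\alpha_+/2$.} Here $r\asymp t\asymp1$, $\delta\asymp h^{2/3}$, $L_*\asymp s$ and $L_*/\delta\asymp\mu^{2/3}$. Rescaling $\tau$ by $L_*$ gives $\M_0(v)\asymp s^{1-p/4}\Psi_p(\mu)^p$. Both moments of $w$ are comparable to $1$ and $\M_2(v)\lesssim\M_0(v)$. So \eqref{eq:product} follows from \eqref{eq:moments}.

\emph{The range $\alpha\le-1/2$.} Here $r\asymp s\asymp1$, $L_*\asymp\sqrt\rho\asymp\sqrt t$ and again $L_*/\delta\asymp\mu^{2/3}$. The same rescaling gives $\M_0(v)\asymp t^{(2-p)/4}\Psi_p(\mu)^p$, and we conclude as before.

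\emph{The range $-1/2<\alpha<\alpha_+/2$.} Here $s\asymp t\asymp L_*\asymp1$, $\rho\asymp r$ and $\sqrt\rho/\delta\asymp\mu^{2/3}$. Splitting the integral at $\tau\asymp\sqrt r$ gives
\[
\M_0(v)\asymp r^{(2-p)/4}\Psi_p(\mu)^p+Z_p\asymp Z_p\Psi_p(\mu)^p .
\]
For $x\ge C\sqrt r$ we have $|v|\lesssim(x^2+r)^{-1/4}$, so $\M_2(v)\lesssim r\M_0(v)+Z_{p-4}$. Since $rZ_p\le Z_{p-4}$ and $Z_p\lesssim\M_0(v)$, the first term in \eqref{eq:moments} controls the second. The first term is comparable to $F_p(r)^p\Psi_p(\mu)^p$, as required.
\end{proof}

\section{Quantization conditions of arbitrary order}\label{sec:quantization}

We now show that every $\alpha\in\A$ with $\mu$ large produces a point of the lattice $\frac{\pi h}4\Z^2$ that lies very close to a small perturbation of the curve $(X_0,Y_0)$.

\subsection{A connection lemma}

Let $q_0=Q^{1/2}$, and determine $q_1,q_2,\dots$ recursively so that the formal series $\sum h^{2k}q_k$ solves $R=0$ in \eqref{eq:liouville}. By induction, $q_k$ is $Q^{1/2-k}$ times a real polynomial in the quotients $Q^{(j)}/Q$, $j\ge1$. This polynomial is homogeneous of weight $2k$ when $Q^{(j)}/Q$ has weight $j$. Fix an order $M\ge1$ and take from now on
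\[
q=\sum_{k=0}^Mh^{2k}q_k .
\]
Suppose that at some complex point $|Q^{(j)}|\le C_j|Q|\Lambda^{-j}$ for all $j$, and that $\gamma=h\Lambda^{-1}|Q|^{-1/2}$ is small. Then, by homogeneity,
\begin{equation}\label{eq:wkb}
q=q_0\big(1+O(\gamma^2)\big),\qquad \frac{hq'}{q^2}=O(\gamma),\qquad \frac R{hq}=O\Big(\frac{\gamma^{2M+1}}\Lambda\Big).
\end{equation}
If $Q$ is even about a point where it does not vanish, then so is $q$, and $q'=0$ at that point.

\begin{lemma}\label{lem:connection}
Let $\Gamma$ be a polygonal path from $z_-$ to $z_+$ on which $Q$ and a continuous branch of $q$ do not vanish. Let $v\ne0$ be an entire solution of $h^2v''+Qv=0$. Assume that
\begin{enumerate}[label=(\alph*)]
\item there is $z_1\in\Gamma$ such that $\im(q\,dz)\ge0$ as $z$ moves from either endpoint to $z_1$;
\item at both endpoints $vv'=0$, and each of $v,v',q$ is real or purely imaginary;
\item $q'(z_-)=0$, and $q'/q^2$ is real at $z_+$;
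\item $\mathcal E:=\int_\Gamma|R/(hq)|\,|dz|\le1/10$.
\end{enumerate}
Put $\beta=0$ if $v(z_+)=0$, and $\beta=\arctan\big(hq'/(2q^2)\big)(z_+)$ otherwise. Then
\begin{equation}\label{eq:connection}
\re\int_\Gamma q\,dz+h\beta\in\frac{\pi h}4\Z+O(h\mathcal E).
\end{equation}
\end{lemma}

\begin{proof}
Let $S(z)=\int_{z_-}^zq\,dz$ and $U_\pm=\frac12e^{iS/h}(W\mp i\mathcal DW)$. By \eqref{eq:liouville},
\[
U_-'=-\frac{iR}{2hq}(U_++U_-),\qquad U_+'=\frac{2iq}hU_++\frac{iR}{2hq}(U_++U_-).
\]
At an endpoint either $W=0$, or $\mathcal DW=\frac{hq'}{2q^2}W$ with a real coefficient. In both cases $|U_+|=|U_-|\ne0$ there. By (a), the term $2iqU_+/h$ does not increase $|U_+|$ on the way to $z_1$. Gronwall's inequality therefore gives $|U_+|+|U_-|\le2e^{\mathcal E}|U_-(z_\pm)|$ between $z_\pm$ and $z_1$. The first equation then gives
\[
|U_-(z_1)-U_-(z_\pm)|\le\mathcal Ee^{\mathcal E}|U_-(z_\pm)| .
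\]
Hence $U_-(z_+)=U_-(z_-)(1+O(\mathcal E))$. By (b) and (c), modulo $\pi/4$ the argument of $U_-(z_-)$ is $0$ and that of $U_-(z_+)$ is $h^{-1}\re S(z_+)+\beta$.
\end{proof}

\subsection{The two corrected actions}

Let $d_\alpha$ be the distance from $\alpha$ to $\{-1,0,\alpha_+\}$. We regard $\mu$ as a function of $\alpha\in(-1,\alpha_+)$.

\begin{proposition}\label{prop:quantization}
There are constants $c_1,\sigma_0\in(0,1/4)$ independent of $M$, constants $\mu_M,C_M$, and real functions $X,Y$ on $\{\mu\ge\mu_M\}$, depending on $h$ and $M$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\in\A$ and $\mu\ge\mu_M$, then $(X,Y)(\alpha)\in\frac{\pi h}4\Z^2+O(h\mu^{-2M-1})$.
\item If $\mu(\alpha)\ge\mu_M$, then $X,Y,X_0,Y_0$ extend to holomorphic functions of size $O(1)$ on the disc of radius $c_1d_\alpha$ about $\alpha$, and there
\begin{equation}\label{eq:close}
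X=X_0+O(h),\qquad Y=Y_0+O(h).
\end{equation}
\item The same is true on the disc $|\alpha+1|\le\sigma_0$.
\item In the variable $\sigma=\sqrt{\alpha_+-\alpha}$, the functions $X_0,Y_0$ extend holomorphically to $|\sigma|\le\sigma_0$. The functions $X,Y$ extend holomorphically to the annulus $C_Mh^{1/3}\le|\sigma|\le\sigma_0$, and \eqref{eq:close} holds there.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both equations in the form \eqref{eq:ode}. Since $\mu$ is large, $r\asymp|\alpha|$, $s\asymp\alpha_+-\alpha$ and $t\asymp1+\alpha$.

If $E<0$, let $\Gamma=[0,L]$ and $\Lambda_0=|E|^{1/2}$. If $E>0$, let $\Lambda_0=c_0\min\{x_*,L-x_*\}$ with $c_0$ small, and let $\Gamma$ have the vertices
\[
0,\qquad x_*-\Lambda_0,\qquad z_1=x_*+(1+i)\Lambda_0,\qquad x_*+\Lambda_0,\qquad L.
\]
Choose the branch with $q_0(L)>0$. Since $V'(x_*)\gtrsim\min\{x_*,L-x_*\}$, on the two non-real segments
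\begin{equation}\label{eq:linear}
Q(z)=V'(x_*)(z-x_*)\big(1+O(c_0)\big).
\end{equation}
Put $\Lambda(z)=|z-x_*|+\Lambda_0$. By \eqref{eq:Q} and \eqref{eq:linear}, $|Q^{(j)}|\le C_j|Q|\Lambda^{-j}$ on $\Gamma$. Also $|Q|\ge|E|$ if $E<0$, and $|Q|\gtrsim\Lambda_0V'(x_*)$ if $E>0$. In the second case the pair $(\Lambda_0,V'(x_*))$ is comparable to $(\sqrt r,\sqrt r)$, $(s,1)$ or $(\sqrt t,\sqrt t)$ in the three ranges of Section \ref{sec:separated}. In all cases we obtain, on $\Gamma$,
\begin{equation}\label{eq:path}
|Q|\gtrsim d_\alpha,\qquad \gamma\lesssim\frac{\Lambda_0}{\mu\Lambda},\qquad\text{and hence}\quad \int_\Gamma\frac{\gamma}{\Lambda}\,|dz|\lesssim\frac1\mu .
\end{equation}

(i) We check the hypotheses of Lemma \ref{lem:connection}. On the real part of $\Gamma$ to the right of $x_*$, $q$ is real. To the left of $x_*$, $q$ is a positive multiple of $i$. On the two segments directed towards $z_1$, the argument of $(z-x_*)^{1/2}dz$ lies in $[\pi/8,3\pi/4]$. So (a) follows from \eqref{eq:wkb} and \eqref{eq:linear} when $c_0$ is small and $\mu_M$ is large. Conditions (b) and (c) hold because $v$ and $Q$ are real and $Q$ is even. Finally $\mathcal E\lesssim\mu^{-2M-1}$ by \eqref{eq:wkb} and \eqref{eq:path}. We define $X$ and $Y$ as the left side of \eqref{eq:connection} for the radial and the angular equation, respectively. Note that $\beta=0$ for $Y$, because $q'(\pi/2)=0$.

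(ii) Keep $\Gamma$ fixed and replace $\alpha$ by a complex $\alpha'$ with $|\alpha'-\alpha|\le c_1d_\alpha$. By \eqref{eq:path}, for small $c_1$ this changes $Q$ on $\Gamma$ by a factor close to $1$. Thus $\mathcal I(\alpha')=\int_\Gamma q\,dz$ and $\beta$ are holomorphic, and \eqref{eq:wkb} and \eqref{eq:path} persist. By Cauchy's theorem, the required extension is
\[
\tfrac12\Big(\mathcal I(\alpha')+\overline{\mathcal I(\overline{\alpha'})}\Big)+h\beta .
\]
The same formula with $q_0$ in place of $q$ and without $\beta$ extends $X_0$ or $Y_0$, as one sees by collapsing $\Gamma$ onto the real axis. Since $|q-q_0|\lesssim h\gamma/\Lambda$, \eqref{eq:close} follows from \eqref{eq:path}.

(iii) For $X$ this is clear, since the radial $Q$ stays away from zero on $[0,\xi_0]$. For the angular equation, $q(\pi-\bar z)=\overline{q(z)}$. Hence $Y=\frac12\int q\,dz$, taken over $\Gamma$ followed by its mirror image in the line $\re z=\pi/2$. For $-1\le\alpha<0$ all zeros of $Q$ are real, so this path can be replaced by the upper semicircle from $0$ to $\pi$. On the semicircle, $Q$ stays away from zero for all complex $\alpha$ near $-1$. The same applies to $Y_0$.

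(iv) This time the claim is clear for $Y$. For $X$, the segment $[0,x_*-\Lambda_0]$ contributes nothing to the real part. The rest of $\Gamma$ is close to $\xi_0$, where $V$ is invertible. There we use the variable $\zeta=Q^{1/2}$, which runs from a purely imaginary value to $\sigma$. By the form of $q_k$,
\[
q_k\,dz=\zeta^{2-6k}\chi_k(\zeta^2,\alpha)\,d\zeta,
\]
where the $\chi_k$ are holomorphic in a fixed neighbourhood of $(0,\alpha_+)$ and real for real arguments. The integrand is even in $\zeta$ and so has no residue. It has an odd primitive $\zeta^{3-6k}\widetilde\chi_k(\zeta^2,\alpha)$, with $\widetilde\chi_k$ of the same kind, and this primitive is purely imaginary at the initial point. Therefore
\[
X=\sigma^3\sum_{k=0}^M\Big(\frac h{\sigma^3}\Big)^{2k}\widetilde\chi_k(\sigma^2,\alpha_+-\sigma^2)+h\beta .
\]
The term $k=0$ is $X_0$, and the terms $k\ge1$ are $O(h)$ on the annulus. At $\xi_0$, the quantity $hq'/q^2$ is a rational function of $\sigma$, and it is $O(h|\sigma|^{-3})$ on the annulus by \eqref{eq:wkb}. So $\beta$ is holomorphic and bounded there if $C_M$ is large.
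\end{proof}

\subsection{The sum of the actions near the separatrix}

Each action is singular at $\alpha=0$, but their sum is not. The reason is that the two equations \eqref{eq:mathieu} are restrictions of one equation to the real and the imaginary axis.

\begin{lemma}\label{lem:sum}
There is $\alpha_*>0$, independent of $M$, such that $T_0=X_0+Y_0$ extends holomorphically to $|\alpha|\le2\alpha_*$ and $T_0'\ge c>0$ on $[-\alpha_*,\alpha_*]$. On the same disc there is a holomorphic function $T=T_0+O(h^2)$, real for real $\alpha$, such that
\[
T(\alpha)\in\frac{\pi h}4\Z+O(h^{2M+2})\qquad(\alpha\in\A,\ |\alpha|\le\alpha_*).
\]
\end{lemma}

\begin{proof}
Let $Q=\sinh^2z-\alpha$ and let $\Gamma$ have the vertices $i\pi/2$, $i\pi/4$, $z_1=\xi_0+i\pi/4$, $\xi_0$. For small $\alpha$ choose the branch $q=\sinh z+O(|\alpha|)+O(h^2)$ on $\Gamma$. For real $\alpha$, the form $q\,dz$ is real on the first segment. On the second segment $\im\sinh z\ge c$, and on the third $\re\sinh z\ge c$. This gives hypothesis (a) of Lemma \ref{lem:connection}.

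If $\alpha\in\A$, then $f_\alpha(i\eta)$ solves the angular equation and has the same parity as $g_\alpha$. So it is a real or purely imaginary multiple of $g_\alpha(\eta)$. Thus (b) holds for $v=f_\alpha$. Condition (c) holds since $Q$ is even about $i\pi/2$, and $\mathcal E=O(h^{2M+1})$. Let $T$ be the left side of \eqref{eq:connection}, extended to complex $\alpha$ as before.

For real $\alpha$, $Q$ has no zero in the open rectangle $0<\re z<\xi_0$, $0<\im z<\pi/2$. Collapsing $\Gamma$ onto the two axes shows that $\re\int_\Gamma q_0\,dz=Y_0+X_0$. This gives the extension of $T_0$ and the estimate $T=T_0+O(h^2)$. Finally,
\[
T_0'(0)=-\frac12\re\int_\Gamma\frac{dz}{\sinh z}=\frac12\log\coth\frac{\xi_0}2>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spacing}
Distinct points of $\A$ differ by at least $ch^3$. Distinct points of $\A\cap[-\alpha_*,\alpha_*]$ differ by at least $ch$.
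\end{lemma}

\begin{proof}
For $\alpha\in[-1,\alpha_+]$ let $g$ solve the angular equation, with fixed initial data at $0$ of the given parity. Let $\mathcal H=h^2g'^2+\max\{Q,h^2\}g^2$. Where $Q>h^2$ we have $\mathcal H'=Q'g^2\ge0$. Elsewhere $\mathcal H'=2(h^2-Q)gg'$. This is nonnegative on the initial interval where $Q\le0$, and it is at least $-\mathcal H$ where $0<Q<h^2$. Hence $h^2g(\eta)^2\lesssim\mathcal H(\pi/2)$ for all $\eta\in[0,\pi/2]$. The Pr\"ufer angle $\theta(\alpha)=\arg(hg'+ig)(\pi/2)$ therefore satisfies
\[
0<\theta'(\alpha)=\frac{h^{-1}\int_0^{\pi/2}g^2\,d\eta}{(g^2+h^2g'^2)(\pi/2)}\lesssim h^{-3}.
\]
It increases by at least $\pi$ between two points of $\A$, which proves the first claim.

Now apply Lemma \ref{lem:sum} with $M=1$. We have $T'\asymp1$ on $[-\alpha_*,\alpha_*]$. At two distinct points of $\A$ in this interval, the values of $T$ differ by at least $ch^3$, and both are within $O(h^4)$ of $\frac{\pi h}4\Z$. So they differ by at least $h/2$, and the second claim follows.
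\end{proof}

\section{The multiplicity bound}

\subsection{Lattice points near an analytic arc}

Let $\mathcal P_\nu$ be the set of real polynomials in two variables of degree at most $\nu$ whose largest coefficient has modulus $1$. The first half of the next proof is the argument of Bombieri and Pila \cite{BP}.

\begin{lemma}\label{lem:count}
Let $0<\varepsilon<1$. Choose $\nu$ so that $D=(\nu+1)(\nu+2)/2$ satisfies $\varepsilon(D-1)>2\nu$. For each integer $K\ge1$ there are integers $n$ and $M_0$, depending only on $\varepsilon,\nu,K$, with the following property. Let $\phi,\psi$ be holomorphic and bounded by $C_0$ on $|z|\le1$, let $H$ be large in terms of $\varepsilon,\nu,K,C_0$, and suppose that
\begin{equation}\label{eq:nondegenerate}
\max_{0\le j\le K}\big|\partial_z^jP(\phi,\psi)(0)\big|\ge H^{-K}\qquad\text{for all }P\in\mathcal P_\nu .
\end{equation}
Let $\mathcal L$ be a real translate of $H^{-1}\Z^2$. Then every $H^{-4}$-separated set of points $z\in[0,H^{-\varepsilon}]$ at which $(\phi,\psi)(z)$ is within $H^{-M_0}$ of $\mathcal L$ has fewer than $n$ elements.
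\end{lemma}

\begin{proof}
Choose $n\ge D$ with $\varepsilon(n-K)>K$, and then $M_0>\max\{\nu D,4n+K\}$. Suppose there are $n$ such points $z_i$, with nearby points $\mathbf p_i\in\mathcal L$.

Select any $D$ of the $\mathbf p_i$ and form the determinant of the values of the $D$ monomials of degree at most $\nu$ at these points. Translating the points does not change this determinant, so it is either zero or at least $H^{-\nu D}$ in modulus. Replacing $\mathbf p_i$ by $(\phi,\psi)(z_i)$ changes it by $O(H^{-M_0})$. The result is a bounded, holomorphic and antisymmetric function of the $D$ variables $z_i$. It vanishes to order $D(D-1)/2$ at the origin, so it is $O(H^{-\varepsilon D(D-1)/2})$. Both bounds are $o(H^{-\nu D})$. Hence all the determinants vanish, and some $P\in\mathcal P_\nu$ vanishes at every $\mathbf p_i$.

The function $G=P(\phi,\psi)$ satisfies $G(z_i)=O(H^{-M_0})$. Its Lagrange interpolation polynomial $G_1$ at the $z_i$ has coefficients $O(H^{4n-M_0})$. Write
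\[
G=G_1+G_2\prod_{i=1}^n(z-z_i).
\]
By the maximum principle $G_2$ is bounded on the unit disc. For $j\le K$ we get
\[
G^{(j)}(0)=O\big(H^{4n-M_0}+H^{-\varepsilon(n-K)}\big)=o(H^{-K}),
\]
contrary to \eqref{eq:nondegenerate}.
\end{proof}

The order $M$ of Section \ref{sec:quantization} will be chosen in terms of $M_0$. So we must verify \eqref{eq:nondegenerate} with $K$ independent of $M$. We start from a compactness remark. Suppose that $\phi,\psi$ are holomorphic on a connected open set and satisfy no nonzero real polynomial relation. For every compact subset $\Sigma$ and every $\nu$ there are $K_0\ge1$ and $c>0$ with
\begin{equation}\label{eq:compact}
\max_{0\le j\le K_0}\big|\partial^jP(\phi,\psi)(z)\big|\ge c\qquad(z\in\Sigma,\ P\in\mathcal P_\nu).
\end{equation}
Indeed, the compact subsets of $\Sigma\times\mathcal P_\nu$ on which the left side vanishes decrease with $K_0$ and have empty intersection. By Cauchy's estimates, \eqref{eq:compact} persists with $c/2$ under perturbations of $\phi,\psi$ that are uniformly small on a fixed neighbourhood of $\Sigma$.

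\subsection{The range near the separatrix}

Let $\alpha_0\ne0$ be real and small, and put $\alpha=\alpha_0(1+c_1z)$ for $|z|\le1$. Write $Y_0'(\alpha_0)/T_0'(\alpha_0)=k+\vartheta$ with $k\in\Z$ and $0\le\vartheta<1$, and set
\begin{equation}\label{eq:rescaled}
\phi_0(z)=\frac{T_0(\alpha)-T_0(\alpha_0)}{\alpha_0},\qquad
\psi_0(z)=\frac{Y_0(\alpha)-Y_0(\alpha_0)}{\alpha_0}-k\phi_0(z).
\end{equation}

\begin{lemma}\label{lem:limit}
We have $k=O(\log(1/|\alpha_0|))$. As $\alpha_0\to0$ from either side, uniformly for $|z|\le1$,
\[
\phi_0\to T_0'(0)c_1z,\qquad \psi_0-\vartheta\phi_0\to\tfrac14\big(c_1z-(1+c_1z)\log(1+c_1z)\big).
\]
Moreover, $X_0$ and $Y_0$ satisfy no nonzero real polynomial relation on any subinterval of $(-1,0)$ or $(0,\alpha_+)$.
\end{lemma}

\begin{proof}
Let $Q=\sin^2\eta+\alpha$, and let $\Gamma$ be the angular path for $\alpha_0$ from Proposition \ref{prop:quantization}. On it $|Q|\asymp|\eta|^2+|\alpha_0|$. The derivative of $\alpha^{-1}Q^{-1/2}\sin\eta$ in $\eta$ is $Q^{-3/2}\cos\eta$. Hence
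\[
\int_\Gamma Q^{-3/2}\,d\eta=\frac1{\alpha\sqrt{1+\alpha}}+\int_\Gamma\frac{1-\cos\eta}{Q^{3/2}}\,d\eta=\frac1\alpha+O\Big(\log\frac1{|\alpha_0|}\Big).
\]
It follows that $Y_0''(\alpha)=-1/(4\alpha)+O(\log(1/|\alpha_0|))$. Integrating this estimate along the real axis gives the bound for $k$. The limit of $\phi_0$ follows from Lemma \ref{lem:sum}. The function $\psi_0-\vartheta\phi_0$ vanishes at $z=0$ together with its derivative, and its second derivative is
\[
c_1^2\alpha_0\big(Y_0''(\alpha)-(k+\vartheta)T_0''(\alpha)\big)\longrightarrow-\frac{c_1^2}{4(1+c_1z)} .
\]
This gives the second limit.

Since the logarithm is transcendental, the limiting pair satisfies \eqref{eq:compact} with $\Sigma=\{0\}$. A shear with coefficient $\vartheta\in[0,1]$ changes the size of a polynomial of degree at most $\nu$ by a bounded factor. So, for each $\nu$, the pair $(\phi_0,\psi_0)$ satisfies \eqref{eq:compact} at $z=0$, uniformly for small $\alpha_0$. This pair is the image of $(X_0,Y_0)$ under an invertible real affine map. A polynomial relation between $X_0$ and $Y_0$ on a subinterval would continue analytically to all small $\alpha_0$ of one sign, and would contradict \eqref{eq:compact}.
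\end{proof}

\begin{proposition}\label{prop:focal}
For $0<\varepsilon<1$ there is $\alpha_1>0$ such that $\#\{\alpha\in\A:|\alpha|\le Ah\}\lesssim A^\varepsilon$ whenever $1\le A\le\alpha_1/h$.
\end{proposition}

\begin{proof}
Take $\nu$ as in Lemma \ref{lem:count}. By the preceding proof there are $K_0$ and $\alpha_1\le\alpha_*/2$ such that, for $0<|\alpha_0|\le\alpha_1$, the pairs $(\phi_0,\psi_0)$ are uniformly bounded and satisfy \eqref{eq:compact} at $z=0$ with a common constant. Let $n,M_0$ correspond to $K=K_0$, and use the order $M=M_0$.

Suppose that $H=4|\alpha_0|/(\pi h)$ exceeds a large constant. Note that $\mu\asymp H$. Define $\phi,\psi$ by \eqref{eq:rescaled} with $T,Y$ in place of $T_0,Y_0$ and with the same $k$. Since $|k|h\le1$, we have $(\phi,\psi)=(\phi_0,\psi_0)+O(1/H)$. Thus \eqref{eq:nondegenerate} holds.

Because $k$ is an integer, the affine map in \eqref{eq:rescaled} carries $\frac{\pi h}4\Z^2$ onto a translate of $H^{-1}\Z^2$. By Proposition \ref{prop:quantization}(i) and Lemma \ref{lem:sum}, at points of $\A$ the pair $(\phi,\psi)$ is within $O(H^{-2M-1})$, and so within $H^{-M_0}$, of this translate. By Lemma \ref{lem:spacing} the corresponding values of $z$ are $c/H$-separated. Lemma \ref{lem:count} now shows that fewer than $n$ points of $\A$ lie between $\alpha_0$ and $\alpha_0(1+c_1H^{-\varepsilon})$.

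For large $i$, the part of the range $2^ih\le|\alpha|\le2^{i+1}h$ in $[-\alpha_1,\alpha_1]$ is covered by $O(2^{i\varepsilon})$ such intervals. The remaining range $|\alpha|\le Ch$ contains $O(1)$ points by Lemma \ref{lem:spacing}. Summing over $2^i\le A$ finishes the proof.
\end{proof}

\subsection{The range away from the separatrix}

At $\alpha=\alpha_+$ a rescaling would lead to a semicubical parabola, which is algebraic. We use the annulus in Proposition \ref{prop:quantization}(iv) instead.

\begin{lemma}\label{lem:outer}
Fix $0<\varepsilon<1$, $\nu$ and a small $\alpha_1>0$. There is an integer $K_1$, independent of $M$, such that for $h$ small in terms of $M$,
\[
\max_{0\le j\le K_1}\big|\partial_\alpha^jP(X,Y)(\alpha)\big|\ge h^{K_1}
\]
whenever $P\in\mathcal P_\nu$, $|\alpha|\ge\alpha_1$ and $\mu(\alpha)\ge h^{-\varepsilon}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:quantization}(ii) and (iii), \eqref{eq:close} holds on fixed complex neighbourhoods of $[-1,-\alpha_1]$ and $[\alpha_1,\alpha_+-\sigma_0^2/4]$. On these intervals the claim follows from \eqref{eq:compact} and the last assertion of Lemma \ref{lem:limit}.

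In the remaining range $ch^{(1-\varepsilon)/3}\le\sigma\le\sigma_0/2$. Since $\partial_\sigma=-2\sigma\partial_\alpha$, it suffices to prove the claim for derivatives in $\sigma$. Regard $G=P(X,Y)$ and $G_0=P(X_0,Y_0)$ as functions of $\sigma$. On the annulus, $G=G_0+O(h)$. By \eqref{eq:compact} there is $K_0$, independent of $M$, with
\begin{equation}\label{eq:G0}
\max_{0\le j\le K_0}|G_0^{(j)}(\sigma)|\ge c\qquad(0\le\sigma\le\sigma_0/2).
\end{equation}
Let $\theta=\min\{\varepsilon/3,1/(2K_0)\}$. If $\sigma\ge h^\theta$, Cauchy's estimates give $(G-G_0)^{(j)}(\sigma)=O(h\sigma^{-K_0})=O(h^{1/2})$ for $j\le K_0$, and the claim follows.

Now let $\sigma\le h^\theta$, and let $\sum_{i\in\Z}e_i\sigma^i$ be the Laurent series of $G$. Cauchy's estimates on the outer and the inner circle give
\[
|e_i\sigma^i|\lesssim(\sigma/\sigma_0)^i\quad(i\ge0),\qquad |e_i\sigma^i|\lesssim(C_Mh^{1/3}/\sigma)^{|i|}\quad(i<0).
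\]
Thus $|e_i\sigma^i|\lesssim h^{\theta|i|/2}$ for all $i$. For $0\le i\le K_0$, the coefficient $e_i$ differs by $O(h)$ from the Taylor coefficient of $G_0$. So by \eqref{eq:G0} at $\sigma=0$, one of these coefficients satisfies $|e_i|\gtrsim1$.

Fix an integer $i_0\ge2K_0/\theta$. For $0\le j\le2i_0$,
\[
(\sigma\partial_\sigma)^jG=\sum_{|i|\le i_0}i^je_i\sigma^i+O(h^{K_0}).
\]
The matrix $(i^j)$ is a fixed invertible Vandermonde matrix. Hence
\[
\max_{0\le j\le2i_0}|(\sigma\partial_\sigma)^jG|\ge c\sigma^{K_0}-O(h^{K_0})\gtrsim h^{K_0/3}.
\]
Neither $i_0$ nor $K_0$ depends on $M$, so the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
By Lemma \ref{lem:basis} it is enough to count the points of $\A$ in one symmetry class. Fix $0<\varepsilon<1$, take $\nu$ from Lemma \ref{lem:count}, and take $\alpha_1$ from Proposition \ref{prop:focal}. We claim that
\begin{equation}\label{eq:outer-count}
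\#\{\alpha\in\A:|\alpha|\ge\alpha_1\}\lesssim h^{-\varepsilon}\log(1/h).
\end{equation}

If $|\alpha|\ge\alpha_1$ and $\mu<h^{-\varepsilon}$, then $s^{3/2}\lesssim h^{1-\varepsilon}$ or $t\lesssim h^{1-\varepsilon}$. By \eqref{eq:actions} and Lemma \ref{lem:envelope}(iii), $f_\alpha$ or $g_\alpha$ has $O(h^{-\varepsilon})$ zeros. The number of zeros of either factor determines $\alpha$, so there are $O(h^{-\varepsilon})$ such points.

Next let $|\alpha_0|\ge\alpha_1$ and $\mu(\alpha_0)\ge h^{-\varepsilon}$, so that $d_{\alpha_0}\ge h$. Put
\[
H=\frac4{\pi h},\qquad(\phi,\psi)(z)=(X,Y)(\alpha_0+c_1d_{\alpha_0}z).
\]
By Lemma \ref{lem:outer}, \eqref{eq:nondegenerate} holds with $K=2K_1+1$, for any fixed order $M$ and small $h$. Let $n,M_0$ correspond to this $K$, and choose $M\ge M_0/\varepsilon$. Proposition \ref{prop:quantization}(i) and Lemma \ref{lem:spacing} supply the other hypotheses of Lemma \ref{lem:count}. So the interval $[\alpha_0,\alpha_0+c_1d_{\alpha_0}H^{-\varepsilon}]$ contains fewer than $n$ points of $\A$. Each of the $O(\log(1/h))$ dyadic ranges of $d_\alpha$ is covered by $O(h^{-\varepsilon})$ such intervals. This proves \eqref{eq:outer-count}.

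Together with Proposition \ref{prop:focal} we obtain $\#\A\lesssim h^{-2\varepsilon}=\lambda^\varepsilon$. The refined bound is Proposition \ref{prop:focal} when $A\le\alpha_1/h$. For larger $A$ we have $\#\A\lesssim A^{2\varepsilon}$, which suffices since $\varepsilon$ is arbitrary.
\end{proof}

\section{The uniform \texorpdfstring{$L^p$}{Lp} estimates}\label{sec:uniform}

Let $u_1,\dots,u_{N_\lambda}$ be an orthonormal basis of separated eigenfunctions for the eigenvalue $\lambda$. We first show that the growth of one $u_j$ at its caustic cannot be cancelled by the others.

\begin{proposition}\label{prop:projection}
If $4<p\le\infty$ and $u=\sum_j\gamma_ju_j$ with $\gamma_j\in\mathbb C$, then $\norm{u}_{L^p(\Omega)}\gtrsim\lambda^{a_p}\max_j|\gamma_j|$.
\end{proposition}

\begin{proof}
Fix $j$. Projection onto a symmetry class does not increase $L^p$ norms, so we may assume that $u$ lies in the class of $u_j$. Write $u_j=v(x)w(y)/\norm{vw}_{L^2(\Omega)}$ as in Section \ref{sec:separated}. We have $\int w^2\,dy\asymp\ell$ and $\norm{vw}_{L^2(\Omega)}\lesssim\ell^{1/2}$. The orthogonality in Lemma \ref{lem:basis} gives, for every $x$,
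\begin{equation}\label{eq:extract}
\Big|\int u(x,y)w(y)\,dy\Big|=|\gamma_j|\,|v(x)|\,\frac{\int w^2\,dy}{\norm{vw}_{L^2(\Omega)}}\gtrsim|\gamma_j|\,|v(x)| .
\end{equation}

Let $I'=[x_*+\delta/2,x_*+\delta]$ if $x_*\le L/2$, and $I'=[x_*-\delta/2,x_*]$ otherwise. Put $e=\frac1{12}+\frac1{6p}$. By Lemma \ref{lem:envelope}(ii) and $\rho\lesssim r$,
\begin{equation}\label{eq:peak}
\norm{v}_{L^p(I')}\asymp\kappa^{-1/4}\delta^{1/p}=\lambda^{a_p}\rho^{-e}\gtrsim\lambda^{a_p}r^{-e}.
\end{equation}
We have $x_*\asymp|\alpha|^{1/2}$, and $\delta\asymp h^{1/2}$ when $|\alpha|\le h$. Hence $x\gtrsim\sqrt r$ on $I'$, so $J\gtrsim y^2+r$ there, and
\[
|w(y)|J^{-1/p}\lesssim(y^2+r)^{-\frac14-\frac1p}\le r^{-e}\,y^{-\frac13-\frac5{3p}} .
\]
Since $p>4$, we have $\frac13+\frac5{3p}<1-\frac1p$. So the last power of $y$ belongs to $L^{p'}$, where $p'$ is the dual exponent. By H\"older's inequality, for $x\in I'$ the left side of \eqref{eq:extract} is at most $Cr^{-e}\norm{J^{1/p}u(x,\cdot)}_{L^p(dy)}$. Taking the $L^p(I')$ norm and using \eqref{eq:peak} gives $|\gamma_j|\lambda^{a_p}\lesssim\norm{u}_{L^p(\Omega)}$.
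\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Write $u_\lambda=\sum_j\gamma_ju_j$ with $\sum_j|\gamma_j|^2=1$.

\emph{Upper bounds.} For $p\le2$ use H\"older's inequality, and for $2\le p\le8$ use \cite{SmithSogge}. Let $p>8$. By the triangle and Cauchy--Schwarz inequalities, $\norm{u_\lambda}_{L^p}^2\le\sum_j\norm{u_j}_{L^p}^2$. In this range Theorem \ref{thm:profile} reads
\begin{equation}\label{eq:large-p}
\norm{u_j}_{L^p}\asymp\lambda^{a_p}\,\ell^{-1/2}\,r^{-\frac13+\frac4{3p}}\,s^{-\frac14}\,t^{-\frac1{12}-\frac1{6p}},
\end{equation}
where the parameters are those of $u_j$.

Suppose $|\alpha|\ge h^{1/2}$. Each of the last three factors in \eqref{eq:large-p} is at most $h^{-1/6}$, and only one of them can be large. So $\norm{u_j}_{L^p}\lesssim\lambda^{\frac16-\frac1{3p}}$, and this exponent is strictly less than $b_p$. By Theorem \ref{thm:mult}, these terms contribute $O(\lambda^{2b_p-c})$ to the sum, for some $c>0$.

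Suppose $|\alpha|<h^{1/2}$. Then $\ell\asymp\log\lambda$ and $s\asymp t\asymp1$, so
\[
\norm{u_j}_{L^p}^2\asymp\frac{\lambda^{2b_p}}{\log\lambda}\Big(\frac rh\Big)^{-\frac23+\frac8{3p}}\le\frac{\lambda^{2b_p}}{\log\lambda}\Big(\frac rh\Big)^{-1/3}.
\]
By the refined bound in Theorem \ref{thm:mult}, only $O(2^{i/6})$ indices have $2^i\le r/h<2^{i+1}$. These terms therefore contribute $O(\lambda^{2b_p}/\log\lambda)$.

\emph{Lower bounds.} For $2\le p\le4$ use H\"older's inequality. For $p<2$ combine
\[
1=\norm{u_\lambda}_{L^2}\le\norm{u_\lambda}_{L^p}^{p/(4-p)}\norm{u_\lambda}_{L^4}^{(4-2p)/(4-p)}
\]
with $\norm{u_\lambda}_{L^4}\lesssim\lambda^{1/12}$. For $p>4$, Proposition \ref{prop:projection} and $\max_j|\gamma_j|\ge N_\lambda^{-1/2}$ give $\norm{u_\lambda}_{L^p}\gtrsim N_\lambda^{-1/2}\lambda^{a_p}$. Theorem \ref{thm:mult} bounds this below by $c\lambda^{a_p-\varepsilon}$. For all but countably many $\xi_0$ we have $N_\lambda=1$ for every $\lambda$ by \cite[Theorem 1.1]{HJ}, and then there is no loss.

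\emph{Sharpness.} Lemma \ref{lem:existence} gives three sequences of separated eigenfunctions, whose norms we read off from Theorem \ref{thm:profile}.
\begin{enumerate}[label=(\roman*)]
\item If $r\asymp s\asymp t\asymp1$, the norm is comparable to $1$ for $p<4$, to $(\log\lambda)^{1/4}$ for $p=4$, and to $\lambda^{a_p}$ for $p>4$. So $a_p$ is sharp for $p\ge2$, and $b_p$ is sharp for $p\le2$.
\item If $s\asymp h^{2/3}$, the norm is comparable to $\lambda^{\frac16-\frac1{3p}}$. So $a_p$ is sharp for $p\le2$, and $b_p$ is sharp for $2\le p\le8$.
\item If $r\asymp h$ and $p>8$, the norm is comparable to $\lambda^{b_p}(\log\lambda)^{-1/2}$. So the upper bound for $p>8$ is attained up to a constant.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

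\bibitem{CG} Y. Canzani and J. Galkowski, \emph{Eigenfunction concentration via geodesic beams}, arXiv:1903.08461.

\bibitem{Cheng} H. Cheng, \emph{Exact $L^p$ growth rates of Laplace eigenfunctions on the unit disk}, arXiv:2606.02428.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{On the remainder in the Weyl formula for the Euclidean disk}, arXiv:1104.2233.

\bibitem{CP} Y. Colin de Verdi\`ere and B. Parisse, \emph{\'Equilibre instable en r\'egime semi-classique. I. Concentration microlocale}, Comm. Partial Differential Equations \textbf{19} (1994), 1535--1563.

\bibitem{Dunham} J. L. Dunham, \emph{The Wentzel--Brillouin--Kramers method of solving the wave equation}, Phys. Rev. \textbf{41} (1932), 713--720.

\bibitem{GT} J. Galkowski and J. A. Toth, \emph{Pointwise bounds for joint eigenfunctions of quantum completely integrable systems}, arXiv:1810.04232.

\bibitem{HZ} H. Hezari and S. Zelditch, \emph{Eigenfunction asymptotics and spectral rigidity of the ellipse}, arXiv:2006.16685.

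\bibitem{HJ} L. Hillairet and C. Judge, \emph{Generic simplicity of ellipses}, arXiv:2403.07377.

\bibitem{KR} J. B. Keller and S. I. Rubinow, \emph{Asymptotic solution of eigenvalue problems}, Ann. Physics \textbf{9} (1960), 24--75.

\bibitem{Kuz} N. V. Kuznetsov, \emph{Asymptotic distribution of eigenfrequencies of a plane membrane in the case of separable variables}, Differ. Uravn. \textbf{2} (1966), 1385--1402.

\bibitem{LP} G. Lavoie and G. Poliquin, \emph{Growth rates of Laplace eigenfunctions on the unit disk}, Ann. Math. Qu\'e. (2024).

\bibitem{NG} B.-T. Nguyen and D. S. Grebenkov, \emph{Localization of Laplacian eigenfunctions in circular, spherical and elliptical domains}, arXiv:1203.5022.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, New York, 1974.

\bibitem{Sarnak} P. Sarnak, \emph{Letter to Morawetz}, 2004.

\bibitem{Sieber} M. Sieber, \emph{Semiclassical transition from an elliptical to an oval billiard}, J. Phys. A \textbf{30} (1997), 4563--4596.

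\bibitem{SmithSogge} H. F. Smith and C. D. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. \textbf{198} (2007), 107--153.

\bibitem{Toth} J. A. Toth, \emph{Eigenfunction localization in the quantized rigid body}, J. Differential Geom. \textbf{43} (1996), 844--858.

\bibitem{TZ} J. A. Toth and S. Zelditch, \emph{Norms of modes and quasi-modes revisited}, arXiv:math/0202074.

\bibitem{WWD} H. Waalkens, J. Wiersig and H. R. Dullin, \emph{Elliptic quantum billiard}, Ann. Physics \textbf{260} (1997), 50--90.

\end{thebibliography}

\end{document}
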